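# Near-optimal policies for serial inventory systems with setup costs via optimal multiple-stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the serial inventory system with Poisson demand, lead times and a setup cost at every stage. Its optimal policy is unknown, and finding a worst-case guarantee that does not depend on the data has been an open problem. We show that an explicit echelon $(r,nQ)$ policy costs less than $2.09$ times the optimum, for any number of stages. We then construct a policy within a factor $1+\varepsilon$ of the optimum, in pseudo-polynomial time for each fixed $\varepsilon>0$. Both results start from the merging of adjacent stages whose first-order conditions give batch sizes in the wrong order. A two-stage example shows that $(r,nQ)$ policies admit no guarantee below $\sqrt2$.

**Key words:** Multi-echelon inventory; Setup costs; Optimal multiple-stopping; Approximation schemes

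## 1. Introduction

Suppose that a product passes through $N$ stocking points in series before it reaches the customer. Each shipment takes time and incurs a fixed charge, stock is costly to hold, and unmet demand is backlogged at a penalty. One has to decide when to ship and how much.

In the standard model, customers arrive at stage $1$ according to a Poisson process of rate $\lambda$. Stage $i$ is supplied by stage $i+1$, with lead time $L_i$ and setup cost $K_i$, and stage $N+1$ has unlimited stock. The objective is to minimize

$$
\limsup_{T\to\infty}\frac1T\,\mathbb E\Big[\int_0^T\Big(\sum_{i=1}^N H_i\,O_i(t)+p\,B(t)\Big)dt+\sum_{i=1}^N K_iM_i(T)\Big]. \tag{1.1}
$$

Here $O_i$ is the stock on hand at stage $i$, $B$ is the backlog, and $M_i$ counts the shipments to stage $i$.

Clark and Scarf [8] solved the serial problem when only the top stage has a setup cost. With setups at several stages [9] the optimal policy is unknown, and the state of a dynamic program must record every shipment in transit. For deterministic demand there are policies within about $2\%$ of the optimum; see Roundy [16] and, with backlogging, Atkins and Sun [1]. Stationary policies are then $70\%$ effective [4].

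Much less is known for random demand. Chen and Zheng [7] derived lower bounds. Chen [5] obtained a $94\%$-effective policy when $N=2$ and $L_2=0$. Hu and Yang [11] describe a good worst-case guarantee as an open problem, and prove bounds that depend on the data, such as $1+K_1/K_2$ for two stages. Constant factors are known for one stage with a setup cost [13] and for several stages without setup costs [12]. To our knowledge, no data-independent guarantee is known for (1.1), even when $N=2$.

We prove the following for arbitrary $N$, lead times and costs.

1. An echelon $(r,nQ)$ policy with explicit power-of-two batch sizes is within a factor $(1+\sqrt{10})/2<2.09$ of the optimum (Theorem 2.1).
2. For every $\varepsilon>0$, a policy within a factor $1+\varepsilon$ can be computed in time polynomial in $N$, the mean lead-time demand and one cost ratio (Theorem 3.1).
3. Echelon $(r,nQ)$ policies can lose a factor arbitrarily close to $\sqrt2$, already for $N=2$ (Proposition 4.1).

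Our merging of stages resembles the treatment of ordered stopping times by Yamazaki [19]. There each stage has an increasing first-order function, these functions add over stages, and neighbouring stages are merged when their zeros are wrongly ordered. The same rule is classical in isotonic regression [3] and in deterministic lot sizing [14, 16].

In (1.1), the dispatch times of each unit are ordered stopping times, but the setup costs couple all the units. We use the merged zeros as *scales* on which this coupling acts. Far below its scale, a stage loses little by moving units together. Far above it, the stage loses little by treating units separately. Because the scales are ordered, the problem splits into nested multiple-stopping problems, each with a bounded number of lots.

Several other ideas are borrowed. The matching of units with customers comes from [2, 15], and the optimal reorder points for fixed batches from Chen [6]. Randomized power-of-two rounding appears in [18]. The shifting argument is due to [10]; see [17] for separation of scales in deterministic joint replenishment. Bounding a stochastic cost by a no-setup cost plus a deterministic lot-sizing cost goes back, for one stage, to Zheng [20].

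Section 2 treats fixed batch sizes and Section 3 gives the approximation scheme. The example is in Section 4, and Section 5 lists the questions that remain. Three proofs are deferred to the appendix.

## 2. Fixed batch sizes

Replacing $L_i$ by $\lambda L_i$ and $K_i$ by $\lambda K_i$, we take $\lambda=1$. Let $D$ be a Poisson process in a filtration $(\mathcal F_t)$, with arrival times $\tau_1<\tau_2<\cdots$ and $\tau_0=0$. For $t<0$ put $D(t)=0$ and $\mathcal F_t=\mathcal F_0$. Independent randomization is allowed.

**Assumption 2.1.** We have $H_1>\cdots>H_N>H_{N+1}:=0$, $p>0$, $L_i\ge0$, $K_i\ge0$ and $K:=\sum_iK_i>0$.

Write $h_i=H_i-H_{i+1}$, $\ell_i=L_1+\cdots+L_i$, $\ell_0=0$ and $\ell=\ell_N$. Let $Z_i(t)$ be the number of units dispatched to stage $i$ by time $t-\ell_i$. A *policy* is then a family of nondecreasing, right-continuous, integer-valued processes such that

$$
Z_1(t)\le\cdots\le Z_N(t),\qquad Z_i(t)\text{ is }\mathcal F_{t-\ell_i}\text{-measurable},\qquad t\ge0.
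$$

Put $X_i=Z_i-D$. Then $X_1^+$ and $X_1^-$ are the stock and the backlog at stage $1$. For $i\ge2$, $X_i(t)-X_{i-1}(t)$ is the stock at stage $i$ at time $t-\ell_{i-1}$. Define

$$
c(x)=\sum_{i=2}^NH_i(x_i-x_{i-1})+H_1x_1^++px_1^-=\sum_{i=1}^Nh_ix_i+(p+H_1)x_1^-. \tag{2.1}
$$

From now on $M_i(T)$ is the number of jumps of $Z_i$ in $(0,T]$. Set

$$
I_T=\frac1T\mathbb E\int_0^Tc(X(t))\,dt,\qquad S_T=\frac1T\sum_iK_i\,\mathbb EM_i(T).
$$

Fixed time shifts of nonnegative costs do not affect long-run averages. Hence (1.1) equals $J(Z):=\limsup_T(I_T+S_T)$. Let $J^*=\inf_ZJ(Z)$.

**Remark 2.1.** We leave the initial state free. A system that starts empty can follow $Z_i(t)^+1_{\{t\ge\ell\}}$ at no greater long-run cost. Stock in transit is not charged in (1.1). Charging it adds the same nonnegative constant to all policies of finite cost, which preserves our guarantees.

### 2.1. Merging of stages

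Define truncated holding costs

$$
\tilde h_i=(H_i\wedge p)-(H_{i+1}\wedge p)\in[0,h_i],\qquad \gamma=1+\frac{H_1\wedge p}{p}\in(1,2].
$$

Let $m$ be the largest index with $H_m\ge p$, and let $m=0$ if there is none. Then $\tilde h_i=0$ for $i<m$ and $\tilde h_i=h_i$ for $i>m$. If $m\ge1$, then $\tilde h_m=p-H_{m+1}>0$.

Consider the lot-sizing cost

$$
F(q)=\sum_{i=1}^N\Big(\frac{K_i}{q_i}+\tilde h_i\frac{q_i-1}2\Big),\qquad 1\le q_1\le\cdots\le q_N.
$$

For a set $\mathcal I$ of stages, let $K_{\mathcal I}$ and $\tilde h_{\mathcal I}$ denote sums over $\mathcal I$. The first-order function

$$
\Lambda_{\mathcal I}(x)=\tilde h_{\mathcal I}/2-K_{\mathcal I}/x^2,\qquad x>0,
$$

is nondecreasing in $x$ and additive in $\mathcal I$. If $\tilde h_{\mathcal I}>0$, it is negative below $A_{\mathcal I}:=\sqrt{2K_{\mathcal I}/\tilde h_{\mathcal I}}$ and positive above it.

---

**Algorithm.**

**Step 1.** Partition the stages into $\{1,\dots,m\vee1\}$ and the remaining singletons.

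**Step 2.** While some set $\mathcal I$ and the next set $\mathcal I'$ satisfy $A_{\mathcal I}\ge A_{\mathcal I'}$, replace them by their union.

**Step 3.** For $i$ in a final set $\mathcal I$, put $Q_i=A_{\mathcal I}\vee1$. Put $q_i^*=2^k$, where $k\ge0$ is the least integer with $Q_i<2^{k+1/2}$.

---

The next lemma is standard. A proof is included in Appendix A.1.

**Lemma 2.1.** The vector $Q$ minimizes $F$. The vector $q^*$ minimizes $F$ among nondecreasing vectors with entries in $\{1,2,4,\dots\}$.

We write $F^*=F(Q)$.

### 2.2. A lower bound and a rounding lemma

**Lemma 2.2.** For every policy and every $T>0$, there are $1\le R_1\le\cdots\le R_N$ with

$$
\sum_i\tilde h_i\frac{R_i-1}2\le\gamma I_T,\qquad \sum_i\frac{K_i}{R_i}\le S_T+\frac KT.
$$

In particular, $F^*\le2J^*$.

*Proof.* Let $f_j=(1+\mathbb EM_j(T))/T$ and $R_i=\max(1,1/f_1,\dots,1/f_i)$. The second inequality is immediate.

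For the first, let $\kappa=p/(H_1\wedge p)$ and $v(y)=y^++\kappa y^-$. Note that $\kappa\sum_i\tilde h_i=p$. For $x_1\le\cdots\le x_N$ we have $x_i+x_1^-\ge0$, and so

$$
c(x)=\sum_ih_i(x_i+x_1^-)+px_1^-\ge\sum_i\tilde h_i\big(x_i+(1+\kappa)x_1^-\big)\ge\sum_i\tilde h_i\max_{j\le i}v(x_j). \tag{2.2}
$$

If demands at times $t<t'$ both find $X_j$ at the same level $y$, then $Z_j$ jumps in $[t,t')$. By the compensation formula,

$$
\frac1T\,\mathbb E\int_0^T1_{\{X_j(t)=y\}}\,dt\le f_j,\qquad y\in\mathbb Z.
$$

Thus $X_j$, sampled at an independent uniform time in $[0,T]$, has no atom larger than $f_j$.

At most $1+\gamma s$ integers satisfy $v(y)\le s$. Rank the integers $0,1,2,\dots$ by increasing value of $v$. The integer of rank $k$ then has $v\ge k/\gamma$.

The rank of the sampled $X_j$, plus an independent uniform variable on $[0,1]$, is nonnegative and has density at most $f_j$. Its mean is therefore at least $1/(2f_j)$. Hence the time average of $\mathbb Ev(X_j)$ is at least $(1/f_j-1)/(2\gamma)$, and (2.2) gives the first inequality.

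Finally, $F^*\le F(R)\le2(I_T+S_T)+K/T$. Let $T\to\infty$. ∎

Let $q_1\mid q_2\mid\cdots\mid q_N$ be positive integers, and put $q_0=1$. Let $U$ be uniform on $\{0,\dots,b-1\}$, where $b$ is a multiple of $q_N$. We take $U$ independent of everything else and adjoin it to $\mathcal F_0$. Write $\lfloor z\rfloor_q$ and $\lceil z\rceil_q$ for rounding down and up to $U+q\mathbb Z$.

**Lemma 2.3.** For any policy $Z$, the processes $Z_i'=\lceil\lfloor Z_i\rfloor_{q_m}\rceil_{q_i}$ form a policy. Each $Z'_i$ takes values in $U+q_i\mathbb Z$ and jumps only when $Z_i$ does. With $X_i'=Z_i'-D$,

$$
\mathbb Ec(X'(t))\le\mathbb Ec(X(t))+\sum_i\tilde h_i\frac{q_i-1}2,\qquad t\ge0.
$$

*Proof.* The rounding map is nondecreasing in its argument and in $i$. This gives all claims except the inequality.

Conditionally on $Z$ and $D$, the inner rounding has mean displacement $-(q_m-1)/2$. The outer rounding does nothing for $i\le m$, and has mean displacement $(q_i-q_m)/2$ for $i>m$. Also $(X_1')^-\le X_1^-+Z_1-\lfloor Z_1\rfloor_{q_m}$. By (2.1), the mean cost rises by at most

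$$
\sum_{i>m}h_i\frac{q_i-q_m}2-H_1\frac{q_m-1}2+(p+H_1)\frac{q_m-1}2=\sum_i\tilde h_i\frac{q_i-1}2. \qquad ∎
$$

### 2.3. Echelon policies

The *echelon $(r,nQ)$ policy* with batch sizes $q_1\mid\cdots\mid q_N$ and integer reorder points $r_i$ is

$$
Z_i(t)=\min\big\{Z_{i+1}(t),\ \lceil D(t-\ell_i)+r_i+1\rceil_{q_i}\big\},\qquad Z_{N+1}=\infty. \tag{2.3}
$$

It ships multiples of $q_i$ so as to keep the echelon position of stage $i$ above $r_i$, as far as upstream stock allows. The next result is due to Chen [6]. Appendix A.2 recalls the argument and the recursion for the $r_i$.

**Lemma 2.4.** Given $q_1\mid\cdots\mid q_N$, there are reorder points and a constant $\Gamma(q)$ with the following property. Every policy with $Z_i\in U+q_i\mathbb Z$ for all $i$ satisfies $\mathbb Ec(X(t))\ge\Gamma(q)$ for $t\ge\ell$, and (2.3) attains equality.

**Theorem 2.1.** The echelon policy with batch sizes $q^*$ and the reorder points of Lemma 2.4 has cost at most $\alpha J^*$, where

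$$
\alpha=\frac{1+\sqrt{1+9\gamma/2}}2\le\frac{1+\sqrt{10}}2<2.09.
$$

*Proof.* Each of its shipments to stage $i$ has at least $q_i^*$ units. Its cost is therefore at most $\Gamma(q^*)+\sum_iK_i/q_i^*$.

Take any policy of finite cost. Round it by Lemma 2.3, apply Lemma 2.4, and average over $t\in[\ell,T]$. As $T\to\infty$, this gives

$$
\Gamma(q^*)+\sum_iK_i/q_i^*\le I_T+F(q^*)+o(1). \tag{2.4}
$$

Let $R$ be as in Lemma 2.2. Put $\theta=9/(8\alpha)\in(0,1)$ and $R_i'=1+\theta(R_i-1)\ge\theta R_i$. Write $R_i'=2^kx$ with $x\in[1,2)$. Using one uniform variable $W$ on $[0,1]$ for all stages, set $q_i=2^{k+1}$ if $W<x-1$ and $q_i=2^k$ otherwise. Then $q$ is nondecreasing, and

$$
\mathbb Eq_i=R_i',\qquad \mathbb E\frac1{q_i}=\frac{x(3-x)}{2R_i'}\le\frac9{8R_i'}.
$$

By Lemmas 2.1 and 2.2,

$$
F(q^*)\le\mathbb EF(q)\le\theta\gamma I_T+\frac9{8\theta}\Big(S_T+\frac KT\Big).
$$

Since $1+\theta\gamma=9/(8\theta)=\alpha$, the right side of (2.4) is at most $\alpha(I_T+S_T)+o(1)$. ∎

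As $p/H_1\to\infty$, the factor $\alpha$ decreases to $(1+\sqrt{11/2})/2<1.68$.

## 3. Adaptive batch sizes

We now let the size of a shipment depend on the observed demand. Fix $\varepsilon\in(0,1]$. We measure the size of an instance by

$$
n=N+\ell+\rho,\qquad \rho=\frac{p+H_1+K}{\min(p,H_N,K)}.
$$

Since $\tilde h_N=H_N\wedge p$, we have $Q_N\le\sqrt{2\rho}$. Moreover $F^*\ge K/Q_N+\tilde h_N(Q_N-1)/2\ge\min(K,\tilde h_N)/2$, so that

$$
(p+H_1)/F^*\le2\rho. \tag{3.1}
$$

### 3.1. Separation of scales

Let $\nu=\lceil8/\varepsilon\rceil$. For $s\in\{0,\dots,\nu-1\}$, let $b_i$ be the least number of the form $2^{s+j\nu}$, $j\in\mathbb Z$, that is strictly greater than $Q_i$. Put $a_i=\max(1,2^{-\nu}b_i)$. Because $Q$ is ordered, $(a_i)$ and $(b_i)$ are nondecreasing sequences of powers of two, and

$$
b_i/a_i\le2^\nu,\qquad b_{i-1}<b_i\ \Longrightarrow\ b_{i-1}\mid a_i. \tag{3.2}
$$

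**Lemma 3.1.** For some $s$,

$$
e_1:=\sum_i\Big(\tilde h_i\frac{a_i-1}2+\frac{K_i}{b_i}\Big)\le\frac{\varepsilon F^*}4.
$$

*Proof.* Let $2^k\le Q_i<2^{k+1}$. As $s$ varies, $b_i$ takes each value $2^{k+d}$, $1\le d\le\nu$, exactly once. For that value, $1/b_i\le2^{1-d}/Q_i$ and $a_i-1\le2^{d-\nu}(Q_i-1)$. Summing the geometric series shows that the average of $e_1$ over $s$ is at most $2F^*/\nu$. ∎

Fix such an $s$ and put $b=b_N$. Let $Y$ be the least positive multiple of $b$ with

$$
e_2:=p\ell^2/Y\le\varepsilon F^*/8.
$$

Define the time step $\delta$ by

$$
e_3:=N(p+H_1)\delta=\varepsilon F^*/48.
$$

### 3.2. A multiple-stopping problem

Consider a *block* of $b$ units, all at the supplier at time $0$. Unit $k$ is reserved for the customer who arrives at $\tau_{Y+k}$. For each stage $i$, divide $\{1,\dots,b\}$ into consecutive *$i$-lots* of $a_i$ units, and also into consecutive *$i$-groups* of $b_i$ units.

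A *schedule* consists of finite stopping times $\sigma_i^k\ge0$, where $\sigma_i^k$ is the time at which unit $k$ is dispatched to stage $i$. We require that

- $\sigma_{i-1}^k\ge\sigma_i^k+L_i$ for $2\le i\le N$;
- $k\mapsto\sigma_i^k$ is constant on each $i$-lot.

A unit with dispatch times $\sigma$, whose customer arrives at $\tau$, costs

$$
u(\sigma,\tau)=\sum_{i=2}^NH_i(\sigma_{i-1}-\sigma_i-L_i)+H_1(\tau-\sigma_1-L_1)^++p(\sigma_1+L_1-\tau)^+.
$$

Setups are charged separately to each group. The cost of the schedule is thus

$$
\sum_{k=1}^bu(\sigma^k,\tau_{Y+k})+\sum_{i=1}^NK_i\sum_{i\text{-groups }G}\#\{\sigma_i^k:k\in G\}. \tag{3.3}
$$

In the *grid version* of this problem, the stopping times take values in $\delta\mathbb Z_+$. In both the constraints and the cost, $L_i$ is replaced by $\delta(\lfloor L_i/\delta\rfloor+1)$ and $\tau_j$ by $\delta\lceil\tau_j/\delta\rceil$. Let $V$ be the least expected cost in the grid version.

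**Lemma 3.2.** Every grid schedule is a schedule, and its cost (3.3) exceeds its grid cost by at most $be_3$. Every schedule has expected cost at least $V-5be_3$.

*Proof.* Lead times and arrival times are rounded up by at most $\delta$. Feasibility follows, and undoing the rounding adds at most $(NH_1+p)\delta\le e_3$ to the cost of a unit.

Conversely, replace $\sigma_i^k$ by $\delta\lceil\sigma_i^k/\delta\rceil+2(N-i)\delta$. Equal dispatch times at a stage remain equal. In passing to the grid version, each waiting time $\sigma_{i-1}-\sigma_i-L_i$ increases by an amount in $[0,3\delta]$, so the result is feasible. The quantity $\sigma_1+L_1-\tau$ changes by at most $2N\delta$. The cost of a unit therefore rises by at most $5e_3$. ∎

The divisibility in (3.2) is what makes this problem tractable. The following is proved in Appendix A.3.

**Proposition 3.1.** The value $V$ does not depend on the filtration in which $D$ is a Poisson process. It can be computed, together with an optimal feedback rule, in $n^{2^{O(1/\varepsilon)}}$ real arithmetic operations, counting evaluations of elementary functions as operations.

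Define a policy $Z^\varepsilon$ as follows. The first $Y$ units are sent through all stages without waiting. For each $j\ge0$, the units $Y+jb+1,\dots,Y+(j+1)b$ follow the optimal grid schedule, started at time $\tau_{jb}$ and driven by the subsequent demand. The process $Z_i^\varepsilon(t)$ counts all units dispatched to stage $i$ by time $t-\ell_i$.

**Lemma 3.3.** We have $J(Z^\varepsilon)\le V/b+e_3$.

*Proof.* The stock $X_1^+$ is at most the number of units at stage $1$ whose own customer has not arrived. The backlog $X_1^-$ is at most the number of customers whose own unit has not arrived. So reserving units, and charging setups by group, can only overstate the cost.

Block $j$ incurs no cost before $\tau_{jb}$. Given $\mathcal F_{\tau_{jb}}$, its expected total cost is at most $V+be_3$, by Lemma 3.2. The expected number of blocks started by time $T$ is at most $1+T/b$. The first $Y$ units have finite expected cost. ∎

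The next result compares one block with an arbitrary policy.

**Proposition 3.2.** We have $V/b\le J^*+e_1+e_2+5e_3$.

*Proof.* Let $Z$ be a policy of finite cost. Let $Z'$ be its rounding in Lemma 2.3 with $q_i=a_i$ and $U$ uniform on $\{0,\dots,b-1\}$. Fix $\eta\in(0,1)$ and a large $T$. Put $n_T=\lfloor(1-\eta)T\rfloor$ and

$$
t_i^k=T\wedge\inf\{t\ge0:Z_i'(t)\ge k\},\qquad 1\le k\le n_T.
$$

Then $t_N^k\le\cdots\le t_1^k$. In the variables $t_i=\sigma_i+\ell_i$, the unit cost $u$ becomes

$$
\bar u(t,\tau)=\sum_{i=2}^NH_i(t_{i-1}-t_i)+H_1(\tau-t_1)^++p(t_1-\tau)^+
=\sum_{i=1}^Nh_i\big((t_1\vee\tau)-t_i\big)+p(t_1-\tau)^+.
$$

Consider the blocks $\{j+1,\dots,j+b\}$ with $j\equiv U \pmod b$ and $Y\le j\le n_T-b$. There are at least $(n_T-Y)/b-2$ of them. Charge to each block the costs $\bar u(t^k,\tau_k)$ of its units, and $K_i$ for each distinct value of $t_i^k$ in each of its $i$-groups.

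(i) *The total charge.* At a time $t<T$, the units with $t_i^k\le t<t_{i-1}^k$ are those with $Z'_{i-1}(t)<k\le Z'_i(t)$. Stock and backlog at stage $1$ are counted in the same way. Therefore

$$
\sum_{k\le n_T}\bar u(t^k,\tau_k)\le\int_0^Tc(X'(t))\,dt+H_1n_T(\tau_{n_T}-T)^+.
$$

The mean of the last term tends to zero, by a Chernoff bound.

The sequence $k\mapsto t_i^k$ is nondecreasing and takes at most $M_i(T)+2$ values. Counting these values group by group adds at most $n_T/b_i$. By Lemma 2.3, the expected total charge is at most

$$
T(I_T+S_T+e_1)+O(1). \tag{3.4}
$$

(ii) *The charge of one block.* Condition on $U$ and fix a block $\{j+1,\dots,j+b\}$. Let $\zeta=\tau_{j-Y}$ and

$$
\sigma_i^k=\big(t_i^{j+k}\vee(\zeta+\ell)\big)-\ell_i-\zeta\ge0.
$$

Since $Z_i'(t)$ is $\mathcal F_{t-\ell_i}$-measurable, these are stopping times of $(\mathcal F_{\zeta+t})_{t\ge0}$. They satisfy the lead-time constraints. They are constant on $i$-lots because $Z_i'\in U+a_i\mathbb Z$. Customer $j+k$ is the $(Y+k)$-th to arrive after $\zeta$. So we have a schedule, and its expected cost is at least $V-5be_3$.

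Taking the maximum with $\zeta+\ell$ does not increase the number of distinct dispatch times. By the second expression for $\bar u$, it adds at most $p(\zeta+\ell-\tau_{j+k})^+$ to the cost of unit $k$. The mean of this term is at most $p\ell\,\mathbb P(D(\ell)\ge Y)\le e_2$, by Markov's inequality. Hence the expected charge of the block is at least $V-b(e_2+5e_3)$.

We may assume this number is positive. Sum over the blocks, compare with (3.4) and let $T\to\infty$. This gives

$$
(1-\eta)\,(V/b-e_2-5e_3)\le J(Z)+e_1.
$$

Let $\eta\downarrow0$ and take the infimum over $Z$. ∎

**Theorem 3.1.** For every $\varepsilon\in(0,1]$, the policy $Z^\varepsilon$ satisfies

$$
J(Z^\varepsilon)\le(1+\varepsilon)J^*,
$$

and it can be computed in $n^{2^{O(1/\varepsilon)}}$ operations.

*Proof.* By Lemma 3.3, Proposition 3.2 and Lemma 2.2,

$$
J(Z^\varepsilon)-J^*\le e_1+e_2+6e_3\le\varepsilon F^*/2\le\varepsilon J^*.
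$$

The operation count is that of Proposition 3.1. ∎

## 4. A two-stage example

Echelon policies cannot replace the policies of Section 3. When backlogging is very costly, the upstream stage holds a large safety stock. A good policy uses this stock to fill downstream batches, whereas an echelon policy pays for the two kinds of stock separately.

Let $w$ be a large perfect square, and take $N=2$ with

$$
L_1=0,\quad L_2=\ell=w^{3/2},\quad h_1=1/w,\quad h_2=1,\quad K_1=w^2/2,\quad K_2=0,\quad p=e^{\sqrt w/2}.
$$

**Proposition 4.1.** As $w\to\infty$, the best policy of the form (2.3) costs at least $(2-o(1))w$, whereas $J^*\le(\sqrt2+o(1))w$.

*Proof.* Let $\xi$ be Poisson with mean $\ell$. For fixed $s>0$, the Chernoff bound and Stirling's formula give

$$
\log\mathbb P(\xi\ge\ell+sw)\sim\log\mathbb E(\xi-\ell-sw)^+\sim-s^2\sqrt w/2. \tag{4.1}
$$

Fix $\eta\in(0,1)$.

(i) Consider a policy (2.3) of cost at most $2w$. For $t\ge\ell$, $X_2(t)$ has the law of $P-\xi$, where $P$ is uniform on $\{r_2+1,\dots,r_2+q_2\}$ and independent of $\xi$. The jumps of $Z_1$ have size at most $q_2$, and $c(x)\ge x_2^++px_2^-$. So the cost is at least

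$$
K_1/q_2+\mathbb E[X_2^++pX_2^-].
$$

Since $\mathbb E|X_2|\ge(q_2-1)/4$, we have $q_2\le8w+1$. If $r_2+1\le\ell+(1-\eta)w$, then (4.1) makes $p\,\mathbb EX_2^-$ exceed $2w$ for large $w$. Hence $r_2+1>\ell+(1-\eta)w$, and the cost is at least

$$
\frac{w^2}{2q_2}+(1-\eta)w+\frac{q_2-1}2\ge(2-\eta)w-\frac12.
$$

(ii) Put $q=\lceil\sqrt2\,w\rceil$, $a=\lceil\eta w\rceil$ and $\hat D(t)=D(t-\ell)+\ell+a$. With $U$ uniform modulo $q$, use the policy

$$
Z_2=\max\{\hat D+w,\lceil\hat D\rceil_q\},\qquad Z_1=\min\{Z_2,\lceil D\rceil_q\}.
$$

The difference $\lceil\hat D\rceil_q-\hat D$ is uniform on $\{0,\dots,q-1\}$. Thus, for $t\ge\ell$,

$$
\mathbb EX_2(t)=a+\frac{q^2+w^2}{2q}+O(1).
$$

Also $h_1X_1\le q/w$ and $X_1^-\le(D-\hat D-w)^+$. By (4.1), $(p+H_1)\mathbb EX_1^-\to0$.

The process $\lceil D\rceil_q$ jumps at rate $1/q$. Any other jump of $Z_1$, at a time $t$, requires a demand at $t-\ell$ and $D(t)>\hat D(t-)$. Such jumps occur at rate at most $\mathbb P(\xi\ge\ell+a)=o(1/K_1)$. The cost is therefore at most

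$$
a+\frac{q^2+2w^2}{2q}+O(1)=(\sqrt2+\eta)w+O(1).
$$

Since $\eta$ is arbitrary, both claims follow. ∎

## 5. Concluding remarks

The serial system with Poisson demand and setup costs admits performance guarantees that are independent of its data and arbitrarily close to one. The merged first-order conditions supply the batch sizes for the simple policy, and the scales of the decomposition for the near-optimal one.

Three questions remain. First, Theorem 3.1 is a theoretical result. Its running time is polynomial in the numerical values of $\ell$ and $\rho$ rather than in their bit lengths, and the degree grows quickly as $\varepsilon\downarrow0$. A practical scheme would need better dependence on both. Second, the worst-case ratio of the best echelon $(r,nQ)$ policy lies between $\sqrt2$ and $(1+\sqrt{10})/2$, and we do not know its value. Finally, we assume that customers ask for single units, and we claim no uniform guarantee for compound Poisson demand.

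## Appendix A. Proofs

### A.1. Proof of Lemma 2.1

Every set $\mathcal I$ formed by the algorithm has the following property:

$$
K_{\mathcal U}\le A_{\mathcal I}^2\,\tilde h_{\mathcal U}/2\quad\text{for each terminal segment }\mathcal U\text{ of }\mathcal I.
$$

Equivalently, the reverse inequality holds for each initial segment.

The property holds at Step 1, where every nonempty terminal segment has $\tilde h_{\mathcal U}=\tilde h_{\mathcal I}$. At a merger we have $A_{\mathcal I}\ge A_{\mathcal I\cup\mathcal I'}\ge A_{\mathcal I'}$. The inequalities for terminal segments of $\mathcal I'$ and for initial segments of $\mathcal I$ therefore persist, and these cover every cut of the union.

Fix $x>1$ and a final set $\mathcal I$. If $A_{\mathcal I}<x$, then $\Lambda(x)\ge0$ on all its terminal segments. If $A_{\mathcal I}\ge x$, then $\Lambda(x)\le0$ on all its initial segments. Hence $\{i:Q_i\ge x\}$ minimizes $\Lambda_{\mathcal U}(x)$ over the terminal segments $\mathcal U$ of $\{1,\dots,N\}$.

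The first claim now follows from

$$
F(q)=K+\int_1^\infty\Lambda_{\{i:q_i\ge x\}}(x)\,dx.
$$

For vectors of powers of two we have

$$
F(q)=K+\sum_{k\ge0}2^k\Lambda_{\{i:q_i>2^k\}}(2^{k+1/2}).
$$

Since $\{i:q_i^*>2^k\}=\{i:Q_i\ge2^{k+1/2}\}$, the second claim follows too. ∎

### A.2. Proof of Lemma 2.4

Fix $t\ge\ell$ and let $\xi_i=D(t-\ell_{i-1})-D(t-\ell_i)$, which is Poisson with mean $L_i$. On $\mathbb Z$, define $g_0(y)=(p+H_1)y^-$ and

$$
G_i(y)=h_i(y-\ell_i)+\mathbb Eg_{i-1}(y-\xi_i),\qquad g_i(y)=\min_{k\ge0}G_i(y-kq_i).
$$

Let $\phi_i(y)=G_i(y+q_i)-G_i(y)$. We claim that $\phi_i$ is nondecreasing, with limits $-q_i(p+H_{i+1})$ and $q_ih_i$ at $-\infty$ and $+\infty$.

For $i=1$ this follows from the convexity of $G_1$. Given the claim for $i$, set $r_i=\max\{y:\phi_i(y)<0\}$. Then $g_i(y+q_i)-g_i(y)=\phi_i(y)\wedge0$. Summing $q_{i+1}/q_i$ such increments gives the claim for $i+1$.

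Consider a policy as in the lemma. We may assume $\mathbb Ec(X(t))<\infty$, so that $X(t)$ is integrable by (2.2). Put $P_i=Z_i(t)-D(t-\ell_i)$, which is independent of $\xi_i$. We have $X_1(t)=P_1-\xi_1$ and $\mathbb EX_i(t)=\mathbb EP_i-\ell_i$.

For $i\ge2$, $P_i-\xi_i-P_{i-1}$ is a nonnegative multiple of $q_{i-1}$. Hence $G_{i-1}(P_{i-1})\ge g_{i-1}(P_i-\xi_i)$. By induction, and because $P_N$ is uniform modulo $q_N$,

$$
\mathbb Ec(X(t))\ge\mathbb EG_N(P_N)\ge\frac1{q_N}\sum_{y=r_N+1}^{r_N+q_N}G_N(y)=:\Gamma(q).
$$

Under (2.3), each $P_i$ with $i<N$ attains the minimum defining $g_i(P_{i+1}-\xi_{i+1})$, and $r_N<P_N\le r_N+q_N$. So equality holds throughout. ∎

### A.3. Proof of Proposition 3.1

Call a maximal interval of stages with the same $b_i$ a *band*. Consider a band $\beta=\{i_0,\dots,i_1\}$, with group size $b'$. Suppose that at a grid time one of its groups is on hand at stage $i_1+1$. Let $y\in\{0,\dots,Y+b\}$ be the number of further demands needed for the group's last customer to arrive. Let $V_\beta(y)$ be the least expected remaining cost of the group, including its setups at all stages $i\le i_1$. For the top band, $V_\beta(Y+b)=V$.

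We compute these functions from the lowest band upwards. Let $\chi$ be Poisson with mean $\delta$. The recursion starts with a single unit on hand at stage $1$, whose value satisfies

$$
V_0(0)=0,\qquad V_0(y)=\delta H_1+\mathbb EV_0((y-\chi)^+)\quad(y\ge1).
$$

*Decomposition.* By (3.2), a lot that reaches stage $i_0$ is a union of groups of the next lower band, or of single units if $i_0=1$. Every $i$-lot and $i$-group with $i<i_0$ lies within one such group. From then on, no constraint and no term of (3.3) links this group to any other unit.

Each of these groups can therefore be optimized separately, although they all observe the same demand. The remaining cost of the lot is a sum of values already computed. The group ending at position $k$ of its parent group enters this sum with argument $(y-b'+k)^+$.

*The problem within a band.* A group contains at most $2^\nu$ lots. The state consists of $y$ and the status of each lot. A lot is waiting at a given stage, or travelling to a given stage with a given number of periods left, or delivered to stage $i_0$. This gives at most $\ell/\delta+2N+1$ statuses.

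An action dispatches a subset of the waiting lots. It costs $K_i$ for each stage $i$ to which something is sent. Holding and backlog costs are functions of the state and action, because the customer of unit $k$ is present exactly when $y\le b'-k$. In one period, $y$ moves to $(y-\chi)^+$, with $\chi$ independent of the past.

*Solution.* Every transition lowers $y$ or advances a lot, unless no lot moves and $y$ is unchanged. If $y=0$, an action that moves no lot only adds cost and can be discarded. If $y>0$, such an action returns to the same state with probability $e^{-\delta}<1$, and its value solves one linear equation. The Bellman equations can thus be solved by induction on $y$ and on the remaining journeys of the lots.

The solution is bounded and vanishes once all lots are delivered. Under any schedule, the accumulated cost plus the value of the current state is a submartingale. Under a minimizing rule it is a martingale, and all lots are delivered almost surely. This proves optimality in any filtration in which $D$ is Poisson.

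*Operation count.* There are at most $N$ bands. Each has at most $(Y+b+1)(\ell/\delta+2N+1)^{2^\nu}$ states. Each state has at most $2^{2^\nu}$ actions, and each action at most $Y+b+1$ successors. By (3.1),

$$
b\le2^\nu\sqrt{2\rho},\qquad Y\le b+16\rho\ell^2/\varepsilon,\qquad 1/\delta\le96N\rho/\varepsilon.
$$

The total work is $(n/\varepsilon)^{O(2^\nu)}=n^{2^{O(1/\varepsilon)}}$. ∎
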